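# Variable importance for heterogeneous treatment effects under unmeasured confounding: sharp bounds, complexity and inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Treatment effect variable importance measures (TE-VIMs) rank covariates by how much of the conditional average treatment effect (CATE) they explain. Under unmeasured confounding the CATE is only partially identified, and deciding whether a ranking survives is a nonconvex problem over a set of functions. We show that this problem is exactly a concave program when the covariate challenging the ranking is continuous. The result covers leave-one-out, keep-one-in and Shapley importance, every convex value function, dependent covariates, and sensitivity models that combine pointwise bounds with moment budgets. It yields sharp importance intervals and sharp identified rankings. For non-nested contrasts we prove a dichotomy: either the program gives the bound in polynomial time, or computing the bound is NP-hard. We construct confidence bounds that need no margin condition, and show that the order of their extra width is unavoidable.

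Keywords: Causal inference; Effect modification; Partial identification; Sensitivity analysis; Shapley values.

## 1 Introduction

Studies of treatment effect heterogeneity aim to learn which patient characteristics account for differences in benefit. Levy et al. (2021) summarized heterogeneity by the variance of the CATE $\tau(x)=E(Y^1-Y^0\mid X=x)$, where $Y^a$ is the potential outcome under treatment $a$. Hines, Diaz-Ordaz and Vansteelandt (2022) attributed this variance to covariates through the TE-VIM $\Theta_s=E[\mathrm{var}\{\tau(X)\mid X_{-s}\}]$, building on Williamson et al. (2023). They derived efficient estimators and proposed ranking covariates by leave-one-out (LOO), keep-one-in (KOI) or Shapley importance.

These developments assume that all confounders are measured. Yet the datasets large enough to reveal heterogeneity are often observational, and a confounding bias that varies with a covariate looks just like effect modification. Which conclusions about the drivers of heterogeneity survive a stated amount of confounding?

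Sensitivity analysis supplies bounds on the CATE at each covariate value (Kallus et al., 2019; Yadlowsky et al., 2022) and on linear functionals (Chernozhukov et al., 2022; Dorn et al., 2025). Importance measures are nonlinear, an obstacle noted by Donnelly et al. (2025). A difference of two importances is an indefinite quadratic form in $\tau$. Even the largest variance compatible with finitely many intervals is NP-hard to compute (Ferson et al., 2002). To our knowledge, no sharp characterization is available for Shapley importance or for rankings.

We show that a continuous covariate removes this nonconvexity. More precisely, the most that confounding can do for $X_j$ is to add variation that is visible to covariate sets containing $j$ and averages out for all others. A single arrangement of this variation is optimal for all sets containing $j$ at once, and its value is concave.

Section 2 gives the sharp bounds, their computational complexity and their estimation. Section 3 solves an example, and Section 4 discusses related work. Proofs are in the appendices.

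## 2 Methodology

### 2.1 Motivating the estimand

We observe i.i.d. copies of $Z=(Y,A,X)$, with $A\in\{0,1\}$ and $X\in\mathbb R^p$. Let $\|\cdot\|$ be the $L_2$ norm. For $S\subseteq[p]=\{1,\dots,p\}$, write $P_Sf=E\{f(X)\mid X_S\}$, computed from a fixed regular conditional distribution. Let $X^S$ be a conditionally independent copy of $X$ given $X_S$, so that $\|P_Sf\|^2=E\{f(X)f(X^S)\}$.

For a convex function $h:\mathbb R\to\mathbb R$, the *value* of knowing $X_S$ is
$$v_\tau(S)=E\{h(P_S\tau)\}.$$
With $h(t)=t^2$ we have $\Theta_s=v_\tau([p])-v_\tau([p]\setminus s)$. With $h(t)=t_+=\max(t,0)$, the value is the gain of the best treatment rule based on $X_S$ over treating nobody. Given weights $w_i\ge0$, the importance of $X_j$ is
$$I_j(\tau)=\sum_{S\not\ni j}w_{|S|}\{v_\tau(S\cup j)-v_\tau(S)\}.$$
LOO uses only $w_{p-1}=1$, KOI uses only $w_0=1$, and Shapley importance uses $w_i=1/\{p\binom{p-1}{i}\}$. Collecting terms gives
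$$I_j-I_k=\sum_{S\not\ni j,k}(w_{|S|}+w_{|S|+1})\{v_\tau(S\cup j)-v_\tau(S\cup k)\}.\tag{1}$$
In both displays, every set with a positive coefficient contains $j$, and no set with a negative coefficient does.

In place of conditional exchangeability, we suppose that the CATEs compatible with the data form the set
$$\mathcal T=\big\{\tau:\ |\tau-m|\le r,\quad E[q_i\{X,\tau(X)\}]\le0\ \text{ for } i=1,\dots,M\big\},\tag{2}$$
where the functions $m$, $r\ge0$ and $q_i$ are identified. We call $\mathcal T$ a *box* when $M=0$. Three kinds of model have this form.

1. **Bounded bias** (Robins et al., 2000). Let $\pi(x)=E(A\mid x)\in(0,1)$ and $\Delta_a(x)=E(Y^a\mid A=1,x)-E(Y^a\mid A=0,x)$. Then $\tau=m-(1-\pi)\Delta_1-\pi\Delta_0$, where $m(x)=E(Y\mid A=1,x)-E(Y\mid A=0,x)$. For real-valued outcomes the data do not restrict $\Delta_a$, so assuming $|\Delta_a|\le\gamma$ gives a box with $r=\gamma$.
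2. **Other stratum-wise models.** Any model that restricts each covariate stratum separately, and yields a closed interval there, gives a box. Examples are the bounds of Manski (1990) and the marginal sensitivity model of Tan (2006).
3. **Budgets.** The constraint $q(x,y)=\{y-m(x)\}^2-\epsilon$ limits the mean squared bias. The nonconvex constraint $q(x,y)=1\{y\ne m(x)\}-\epsilon$ limits the share of confounded strata.

A bound is *sharp* if it is the supremum or infimum over $\mathcal T$.

### 2.2 Sharp bounds

Let $\mathcal S^+$ be a family of sets whose values we wish to make large, and $\mathcal S^-$ a disjoint family whose values we wish to make small. Put $J=\bigcap_{S\in\mathcal S^+}S$. We use two conditions.

- **(C1)** The functions $m,r,q_i$ are measurable and bounded on the relevant range. Some $\tau_0\in\mathcal T$ satisfies every budget strictly.
- **(C2)** Both families are nonempty, and $\Pr(X_J=X^N_J)=0$ for every $N\in\mathcal S^-$.

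Condition (C1) is assumed throughout. Call $X_j$ *continuous* if its conditional law given the other covariates is almost surely atomless. Then (C2) holds for nonempty families whenever $j$ belongs to every set in $\mathcal S^+$ and to none in $\mathcal S^-$ (Appendix A.1). No density or smoothness is needed.

A *randomized CATE* is a Markov kernel $G$ that gives each $x$ a distribution $G_x$ on $[m(x)-r(x),m(x)+r(x)]$. Let $\mathcal G$ be the set of such kernels with $E\int q_i(X,y)\,G_X(dy)\le0$ for all $i$. This set is convex under mixing, even when $\mathcal T$ is not convex. Write $\tau^G(x)$ for the mean of $G_x$ and $\tau^G_t(x)$ for its $t$-quantile, and define
$$u_G(S)=\int_0^1v_{\tau^G_t}(S)\,dt\quad(S\in\mathcal S^+),\qquad u_G(N)=v_{\tau^G}(N)\quad(N\in\mathcal S^-).$$

**Theorem 1.** *Let $h$ be convex and assume (C2). Let $\Phi$ be a continuous function of the values, nondecreasing in those indexed by $\mathcal S^+$ and nonincreasing in those indexed by $\mathcal S^-$. Then*
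$$\sup_{\tau\in\mathcal T}\Phi(v_\tau)=\sup_{G\in\mathcal G}\Phi(u_G).\tag{3}$$
*The map $G\mapsto u_G(S)$ is concave for $S\in\mathcal S^+$ and convex for $S\in\mathcal S^-$. Hence the right side of (3) is a concave program whenever $\Phi$ is concave. If $\mathcal T$ is a box, it suffices to consider $G_x$ supported on the two points $m(x)\pm r(x)$.*

For a continuous $X_j$, Theorem 1 applies to $I_j$, to $I_j-I_k$, and to $\min_{k\ne j}(I_j-I_k)$. It does so both for variance-based importance and for importance to the optimal treatment rule.

For the rest of the paper, let $h(t)=t^2$ and let $\mathcal T$ be a box. The program is then explicit. Consider a contrast and its sharp upper bound,
$$\Lambda(\tau)=\sum_Sc_Sv_\tau(S),\qquad B=\sup_{\tau\in\mathcal T}\Lambda(\tau),$$
with $\mathcal S^+=\{S:c_S>0\}$ and $\mathcal S^-=\{S:c_S<0\}$. For measurable $\sigma:\mathbb R^p\to[-1,1]$, define
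$$W_S(\sigma;m,r)=\|P_Sm\|^2+\|P_Sr\|^2+2E(r\sigma P_Sm)-E\{r(X)r(X^S)|\sigma(X)-\sigma(X^S)|\},$$
$$F(\sigma)=\sum_{S\in\mathcal S^+}c_SW_S(\sigma;m,r)-\sum_{N\in\mathcal S^-}|c_N|\,\|P_N(m+r\sigma)\|^2.\tag{4}$$
The function $F$ is concave. Maximizing it is a least squares problem with a fused lasso penalty. The next result does not assume (C2).

**Theorem 2.** *Let $\mathcal S^+$ be nonempty and put $\bar B=\max_\sigma F(\sigma)$. For every covariate distribution,*
$$0\le\bar B-B\le\sum_{N\in\mathcal S^-}|c_N|\,E\big[r(X)r(X^N)1\{X_J=X_J^N\}\big].\tag{5}$$
*Moreover, with $g_S$ ranging over square-integrable functions of $X_S$ and $H=\sum_Sc_Sg_S$,*
$$\bar B=\inf_{(g_N)_{N\in\mathcal S^-}}\ \sup_{(g_S)_{S\in\mathcal S^+}}E\Big(2mH+2r|H|-\sum_Sc_Sg_S^2\Big).\tag{6}$$

Thus $\bar B$ is always a valid bound. It is sharp under (C2), and nearly sharp for a discrete covariate whose conditional atoms are small.

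**Corollary 1.**

1. *The identified set of $I_j$ is an interval. Its lower endpoint is the minimum of the convex function $I_j$ over $\mathcal T$. If $X_j$ is continuous, its upper endpoint is $\bar B$ for $\Lambda=I_j$. If $X_j\in\{0,1\}$, its upper endpoint is*
$$\max_\sigma\sum_{S\not\ni j}w_{|S|}W_S(\sigma;\omega_Sm,|\omega_S|r),\qquad \omega_S=\frac{X_j-P_SX_j}{\mathrm{var}(X_j\mid X_S)^{1/2}},$$
*where $0/0=0$.*

2. *The sharp bounds on $\Theta_s$ are*
$$\underline\Theta_s=\inf_gE\{(|m-g|-r)_+^2\},\qquad \overline\Theta_s=\inf_gE\{(|m-g|+r)^2\},$$
*with $g$ ranging over functions of $X_{-s}$. The second formula assumes that $X_s$ is atomless given $X_{-s}$.*

3. *Let $X_j$ be continuous, and let $F_{jk}$ be (4) for the contrast (1). Then $I_j\le I_k$ throughout $\mathcal T$ if and only if $\max_\sigma F_{jk}(\sigma)\le0$. Some $\tau\in\mathcal T$ makes $X_j$ strictly the most important covariate if and only if $\max_\sigma\min_{k\ne j}F_{jk}(\sigma)>0$.*

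### 2.3 Computation

To discuss complexity we need finite inputs. A *table* lists the finitely many values of a label vector $L\in\mathbb Z^p$, with rational probabilities and rational values of $m$ and $r$. In a *discrete table*, $X=L$. In a *histogram*, $X=L+U$, where $U$ is uniform on $[0,1)^p$ and independent of $L$.

Call a contrast *non-nested* if $\mathcal S^+$ is nonempty and none of its members is contained in a member of $\mathcal S^-$. This includes $I_j$ and $I_j-I_k$.

**Theorem 3.** *Fix a non-nested contrast with rational coefficients.*

1. *If no $N\in\mathcal S^-$ contains $J$, then $B$ can be computed exactly for histograms in polynomial time.*
2. *Otherwise, computing $B$ for histograms is NP-hard. If some $N\in\mathcal S^-$ strictly contains $J$, then unless $\mathrm P=\mathrm{NP}$, no algorithm attains additive error $\epsilon$ in time polynomial in the input size and $1/\epsilon$.*

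*For discrete tables with $p=2$ and $r=1$, it is NP-hard to decide whether some $\tau\in\mathcal T$ has $I_1\ge I_2$, under each of LOO, KOI and Shapley importance.*

So, unless $\mathrm P=\mathrm{NP}$, the concave program solves every non-nested contrast that can be solved exactly in polynomial time. For example, all zero-sum contrasts of LOO importances are tractable for histograms, whereas the KOI contrast $I_1+I_2-2I_3$ is not.

### 2.4 Estimation of the bounds

Nuisance functions are fitted on an independent training sample, and $\mathbb P_n$ denotes the average over $n$ evaluation observations. We use estimates $\hat m$ and $\hat r\ge0$, together with pseudo-outcomes $\hat\varphi_m(Z)$ and $\hat\varphi_r(Z)$ whose bias is
$$\beta=E|E(\hat\varphi_m\mid X)-m|+E|E(\hat\varphi_r\mid X)-r|.$$
Expectations of fitted functions are conditional on the training sample. All true and fitted functions are assumed to be bounded by a constant $K$.

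In the bounded bias model, $\hat\varphi_r=\gamma$ and $\hat\varphi_m$ is the augmented inverse propensity weighted score. Then $\beta=o_P(n^{-1/2})$ under the product-rate condition (A1) of Hines et al. (2022), with $\hat\pi$ bounded away from 0 and 1.

#### 2.4.1 Estimation of $\underline\Theta_s$

Let $g$ attain the first infimum in Corollary 1(2), and put $d=\mathrm{sgn}(m-g)(|m-g|-r)_+$. Given an estimate $\hat g(X_{-s})$, form $\hat d$ in the same way from $\hat m,\hat r,\hat g$, and let
$$\hat{\underline\Theta}_s=\mathbb P_n\{2\hat d(\hat\varphi_m-\hat g)-2|\hat d|\hat\varphi_r-\hat d^2\}.$$

**Theorem 4.** *Assume $\|\hat m-m\|+\|\hat r-r\|+\|\hat g-g\|=o_P(n^{-1/4})$ and $\beta=o_P(n^{-1/2})$. Assume also that $\hat\varphi_m,\hat\varphi_r$ converge in $L_2$, in probability, to fixed functions $\varphi_m,\varphi_r$. Then $\hat{\underline\Theta}_s$ is asymptotically linear with influence curve*
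$$2d(\varphi_m-g)-2|d|\varphi_r-d^2-\underline\Theta_s.$$

For $r=0$, this recovers the estimator and rate conditions of Hines et al. (2022). No assumption is made about the mass near the threshold $|m-g|=r$.

#### 2.4.2 Importance testing and rankings

An upper confidence bound for $B$ tests both kinds of conclusion. A negative bound for $\Lambda=I_j-I_k$ establishes that $X_k$ outranks $X_j$. A negative bound for $\Lambda=-I_j$ establishes that $X_j$ is important.

For $\Lambda=-I_j$, which is already concave, we use $F(\sigma)=\Lambda(m+r\sigma)$ and put $\mathcal S^*=\emptyset$. Otherwise we use (4) and put $\mathcal S^*=\mathcal S^+$. In both cases $\bar B=\max F\ge B$. Equality holds in the first case, and in the second under (C2).

Let $T$ be uniform on $(-1,1)$. Write $\sigma_{S,T}=\mathrm{sgn}(\sigma-T)$ for $S\in\mathcal S^*$ and $\sigma_{S,T}=\sigma$ otherwise, with $\mathrm{sgn}(0)=1$. For $\eta\in(0,1]$, define
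$$F_\eta(\sigma)=F(\sigma)+\eta E(1-\sigma^2),\qquad B_\eta=\max_\sigma F_\eta(\sigma)\in[\bar B,\bar B+\eta].$$

**Algorithm.**

1. On the training sample, also fit an estimate $\hat\nu$ of the covariate law $\nu$. Let $\hat P_S$ denote conditional expectation under $\hat\nu$.
2. Let $\hat\sigma$ maximize $\hat F_\eta$, the version of $F_\eta$ computed from $(\hat m,\hat r,\hat\nu)$. Put $\hat g_{S,T}=\hat P_S(\hat m+\hat r\hat\sigma_{S,T})$.
3. On the evaluation sample, compute the mean $\hat B$ and standard deviation $\hat s$ of
$$\hat\psi=\sum_Sc_SE_T\{2\hat g_{S,T}(\hat\varphi_m+\hat\varphi_r\hat\sigma_{S,T})-\hat g_{S,T}^2\}+\eta(1-\hat\sigma^2).$$
4. For fixed $s_0>0$ and $\alpha\in(0,1/2)$, report $\hat B^+=\hat B+z_{1-\alpha}\max(\hat s,s_0)/\sqrt n$, where $z_{1-\alpha}$ is the standard normal quantile.

**Theorem 5.** *Assume $\rho=d\hat\nu/d\nu\in[1/K,K]$, and put $\delta=\|\hat m-m\|+\|\hat r-r\|+\|\rho-1\|$. For a constant $C$ depending only on $K$ and the contrast,*
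$$|E\hat\psi-B_\eta|\le C(\delta^2/\eta+\beta).\tag{7}$$
*Along any sequence of laws and choices of $\eta$ for which the right side is $o_P(n^{-1/2})$,*
$$\liminf_n\Pr(B\le\hat B^+)\ge1-\alpha,\qquad \hat B^+\le\bar B+\eta+O_P(n^{-1/2}).$$

For fixed $\eta$, fourth-root rates for $\delta$ suffice. Coverage requires neither a margin condition nor a unique maximizer of $F$, and it holds at zero importance.

If $\delta\le\delta_0\le1$, taking $\eta=\delta_0$ estimates $\bar B$ with error $O_P(\delta_0+\beta+n^{-1/2})$. The next result shows that the term of order $\delta_0$ cannot be removed using nuisance accuracy alone.

**Theorem 6.** *Let $X$ be uniform on $[0,1]^p$, let $r=\gamma>0$, and take a contrast satisfying (C2). Under the law $Q_m$, let $A$ be a fair coin independent of $X$, and let $Y\in\{-1,1\}$ have conditional mean $(A-\tfrac12)m(X)$. Fix $\delta_0\in(0,1]$. If a statistic $B^+$ satisfies $Q_m(B\le B^+)\ge1-\alpha$ whenever $\sup|m|\le\delta_0$, then at every sample size*
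$$Q_0\Big(B^+\ge B+2\gamma\delta_0\sum_{S\in\mathcal S^+}c_S\Big)\ge1-\alpha.$$

Confounding therefore creates an asymmetry. Fourth-root rates give root-$n$ estimation of the sharp lower bound on $\Theta_s$. They do not give uniformly valid root-$n$ inference on sharp upper bounds or on sharp bounds for rankings.

## 3 Worked example

Let $X_1$ and $X_2$ be independent and uniform on $(0,1)$ and $(-1,1)$ respectively. Let $m=b\,\mathrm{sgn}(X_2)$ with $b>0$, and let $r=\gamma$. Only $X_2$ appears to modify the effect. Under all three modes, $I_1-I_2=v_\tau(\{1\})-v_\tau(\{2\})$.

This is a histogram with two cells. By Appendix B we may take $\sigma=a-\theta\,\mathrm{sgn}(X_2)$, which gives
$$F=\gamma^2(1-|\theta|)-(b-\gamma\theta)^2-\gamma^2a^2.$$
Hence $B=-(b-\gamma)^2$ for $\gamma\le2b/3$, and $B=\gamma(5\gamma/4-b)$ for $2b/3\le\gamma\le2b$. The ranking can be reversed exactly when $\gamma>4b/5$.

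Two natural shortcuts miss this threshold. Comparing the separate sharp KOI intervals is inconclusive as soon as $\gamma>b/2$. Allowing the bias to vary only between the two cells suggests, wrongly, that the ranking can never be reversed.

## 4 Related work and extensions

### 4.1 Related bounds and techniques

Stoye (2010) gives sharp bounds on spread parameters, including the variance, of a single partially identified distribution. This is the closest precedent for the case $s=[p]$ of Corollary 1(2). Mathur et al. (2022) give E-values for heterogeneity between two strata. Fisher et al. (2019) and Laberge et al. (2023) study importance ranges and consensus orderings over well-fitting prediction models. Donnelly et al. (2025) extend that approach to omitted variables.

Theorem 1 combines two classical ideas. Replacing randomization by fine variation in an atomless signal is *purification* (Dvoretzky et al., 1951; Aumann et al., 1983). Concavity of the quantile extension is an instance of the principle of Lovász (1983), extended to continuous domains by Bach (2019). The contribution here is that importance comparisons have the sign pattern for which these ideas together give an exact solution.

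Regularizing a bound to avoid a margin condition follows Levis et al. (2025). Theorem 6 adopts the structure-agnostic viewpoint of Balakrishnan et al. (2023).

### 4.2 Other partially identified regressions

Theorems 1–3 use only the form of (2). They therefore also apply to regression importance, Sobol' indices and Shapley effects, all unnormalized, when a bounded outcome is interval-censored or missing not at random.

## 5 Conclusion

In a box model, the sharp range of the LOO, KOI or Shapley importance of any continuous or binary covariate is given by convex optimization. The same is true of whether a continuous covariate can overtake a rival or rank first.

Several limitations remain. When the challenger in a ranking is discrete, the bound is valid but is sharp only up to the gap in (5). The programs are polynomial in the number of cells, which may grow exponentially with $p$. Theorem 5 requires an estimate of the covariate law and does not cover budgets. If the bias is known to be smooth in the covariates, the bounds remain valid but need not be sharp. Finite-sample performance has not been studied here.

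## Appendix A. Derivation of the sharp bounds

### A.1 Proof of Theorem 1

Let $K$ bound $|m|+r$.

**Concavity.** For $z\in[0,1]$, the upper-tail identity for quantiles (Rockafellar and Uryasev, 2002) reads
$$\int_{1-z}^1\tau_t^G(x)\,dt=\min_{|a|\le K}\Big\{za+\int(y-a)_+\,G_x(dy)\Big\}.$$
The right side is a minimum of affine functions of $(z,G)$, so the left side is jointly concave in $(z,G)$. The map $t\mapsto P_S\tau_t^G$ is nondecreasing. Hence, for each real $b$,
$$\int_0^1(P_S\tau_t^G-b)_+\,dt=\max_{0\le z\le1}\Big\{P_S\int_{1-z}^1\tau_t^G\,dt-bz\Big\}.$$
Conditional expectation and maximization over $z$ preserve concavity, so this is concave in $G$.

On $[-K,K]$, $h$ is an affine function plus an integral of the functions $(\cdot-b)_+$ against a finite positive measure. The affine part contributes an affine function of $G$. Thus $u_G(S)$ is concave for $S\in\mathcal S^+$. For $N\in\mathcal S^-$, $u_G(N)$ is convex because $\tau^G$ is affine in $G$.

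**Collision probabilities.** Partition $\mathbb R^J$ into half-open dyadic cubes $Q$ of side $2^{-\ell}$, and let $Q(x)$ be the cube containing $x_J$. For any set $N$, put
$$\kappa_\ell(N)=\Pr\{Q(X)=Q(X^N)\}=\sum_QE\{\Pr(X_J\in Q\mid X_N)^2\}.$$
As $\ell\to\infty$, this decreases to $\Pr(X_J=X_J^N)$. By Jensen's inequality it is nondecreasing in $N$. So (C2) implies $\kappa_\ell(\emptyset)\to0$. The same monotonicity, with $\{j\}$ in place of $J$, proves the claim following (C2).

**Rounding.** Fix $G$. Draw independent uniform variables $t_Q\in(0,1)$, one for each cube, and write $\mathbb E$ for expectation over these draws. Define
$$\tilde\tau(x)=\tau^G_{t_{Q(x)}}(x).$$
Every realization satisfies $|\tilde\tau-m|\le r$.

For $S\in\mathcal S^+$, the cube is determined by $X_S$, so
$$v_{\tilde\tau}(S)=\sum_QE\big[1\{X_J\in Q\}\,h(P_S\tau^G_{t_Q})\big].$$
The summands are independent, and each is bounded by a constant times $\Pr(X_J\in Q)$. The sum therefore has mean $u_G(S)$ and variance $O\{\kappa_\ell(\emptyset)\}$. Likewise, each budget $E\,q_i(X,\tilde\tau)$ has mean $E\int q_i\,dG_X$ and variance $O\{\kappa_\ell(\emptyset)\}$.

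Next let $\xi=\tilde\tau-\tau^G$. Each $\xi(x)$ has mean zero and variance at most $r(x)^2$, and values in different cubes are independent. Thus
$$\mathbb E\|P_N\xi\|^2=E\,\mathbb E\{\xi(X)\xi(X^N)\}\le E\big[r(X)r(X^N)1\{Q(X)=Q(X^N)\}\big].\tag{8}$$
Under (C2), this tends to zero for $N\in\mathcal S^-$. Since $h$ is Lipschitz on $[-K,K]$, we obtain $v_{\tilde\tau}(N)\to u_G(N)$ in probability.

**Conclusion.** Suppose $G$ satisfies all budgets strictly. Then $\tilde\tau\in\mathcal T$ with probability tending to one, and $v_{\tilde\tau}\to u_G$ in probability. Hence $\sup_{\mathcal T}\Phi(v_\tau)\ge\Phi(u_G)$.

For general $G\in\mathcal G$, apply this to the mixture that gives weight $1-\epsilon$ to $G$ and weight $\epsilon$ to the point mass at $\tau_0$. The concavity and convexity proved above, with the monotonicity of $\Phi$, give
$$\sup_{\mathcal T}\Phi(v_\tau)\ge\Phi\{(1-\epsilon)u_G+\epsilon v_{\tau_0}\}.$$
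Let $\epsilon\to0$. The reverse inequality in (3) follows by taking $G$ to be a point mass at $\tau$.

Finally, suppose $\mathcal T$ is a box. For $\tau\in\mathcal T$, let $G$ be the kernel on $m\pm r$ with mean $\tau$. Jensen's inequality gives $u_G\ge v_\tau$ on $\mathcal S^+$, while $u_G=v_\tau$ on $\mathcal S^-$. So two-point kernels suffice. ∎

### A.2 Proof of Theorem 2

The two-point kernel with mean $m+r\sigma$ has quantiles $m+r\,\mathrm{sgn}(\sigma-T)$, up to a null set of $t$, where $T=1-2t$. We have
$$E_T\,\mathrm{sgn}(\sigma-T)=\sigma,\qquad E_T\{\mathrm{sgn}(\sigma-T)\,\mathrm{sgn}(\sigma'-T)\}=1-|\sigma-\sigma'|.$$
Expanding the square gives
$$W_S(\sigma;m,r)=E_T\|P_S\{m+r\,\mathrm{sgn}(\sigma-T)\}\|^2.\tag{9}$$
The set $\{|\sigma|\le1\}$ is weakly compact in $L_2$. The function $F$ is concave and continuous, hence weakly upper semicontinuous, so its maximum is attained. By (9) and Jensen's inequality, $F(\sigma)\ge\Lambda(m+r\sigma)$, and so $\bar B\ge B$.

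Apply the rounding of Appendix A.1 to the two-point kernel, using a single cube if $J=\emptyset$. Since $\mathbb E\xi=0$,
$$B\ge\mathbb E\Lambda(\tilde\tau)=F(\sigma)-\sum_{N\in\mathcal S^-}|c_N|\,\mathbb E\|P_N\xi\|^2.$$
Using (8) and letting $\ell\to\infty$ proves (5).

For (6), write $F(\sigma)=\inf_g\mathcal L(\sigma,g)$, where
$$\mathcal L(\sigma,g)=\sum_{\mathcal S^+}c_SW_S(\sigma;m,r)+\sum_{\mathcal S^-}c_NE\{2g_N(m+r\sigma)-g_N^2\}.$$
This is concave and upper semicontinuous in $\sigma$ on a compact convex set, and convex and continuous in $g$. Under these conditions the minimax theorem of Sion (1958) allows the order of optimization to be exchanged.

By (9), $\mathcal L(\sigma,g)=E_T\mathcal L\{\mathrm{sgn}(\sigma-T),g\}$. The inner supremum may thus be restricted to $\sigma\in\{-1,1\}$. For such $\sigma$,
$$W_S=\|P_S(m+r\sigma)\|^2=\sup_{g_S}E\{2g_S(m+r\sigma)-g_S^2\}.$$
Maximizing pointwise over the sign gives $\sigma=\mathrm{sgn}(H)$, which proves (6). ∎

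### A.3 Proof of Corollary 1

**Part 1.** The function $I_j(\tau)=\sum_{S\not\ni j}w_{|S|}\|(P_{S\cup j}-P_S)\tau\|^2$ is convex and continuous, and the box is convex and weakly compact. This gives the interval and its lower endpoint. The continuous case follows from (5).

For binary $X_j$, write $\tau=m+r(2X_j-1)\sigma$. Then
$$v_\tau(S\cup j)-v_\tau(S)=\|P_S(\omega_S\tau)\|^2=\|P_S(\omega_Sm+|\omega_S|r\sigma)\|^2.$$
By (9), the stated objective is an average over $T$ of values of $I_j$ at members of $\mathcal T$. By Jensen's inequality it is at least $I_j(\tau)$. The two suprema therefore agree.

**Part 2.** Since $\Theta_s=\min_g\|\tau-g\|^2$, exchanging the two minimizations gives $\underline\Theta_s$. For the upper bound, use (5) and (6) with $\mathcal S^+=\{[p]\}$ and $\mathcal S^-=\{[p]\setminus s\}$. The integrand is $2(m-g)H+2r|H|-H^2$, whose maximum over $H$ is $(|m-g|+r)^2$.

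**Part 3.** Apply Theorem 1 and (9), with $\mathcal S^+$ the sets containing $j$ and $\mathcal S^-$ the remaining sets. Take $\Phi=I_j-I_k$, and then $\Phi=\min_{k\neq j}(I_j-I_k)$. ∎

## Appendix B. Proof of Theorem 3

**The tractable case.** Each $N\in\mathcal S^-$ omits a coordinate of $J$, so (5) gives $B=\bar B$ for histograms. Replacing $\sigma$ by $E(\sigma\mid L)$ cannot decrease $F$, for three reasons:

- The linear terms are unchanged, since $r$ and $P_Sm$ depend only on $L$.
- Each $P_N(m+r\sigma)$ is replaced by its conditional mean given $L_N$.
- The labels of $(X,X^S)$ are independent of their uniform parts, so Jensen's inequality applies to each absolute difference.

It therefore suffices to use one variable per cell and one slack variable per pair of cells. This is a convex quadratic program with rational data. Such programs can be solved exactly in polynomial time (Kozlov et al., 1980).

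**A hard problem.** For a pair $(R,R')$ of positive integer variables with a finite rational law, let
$$D=\min_{\varepsilon(\cdot)\in\{-1,1\}}E\big[E\{\varepsilon(R)\mid R'\}^2\big].$$
If $R'$ is constant, deciding whether $D=0$ is the NP-complete problem Partition (Karp, 1972). Alternatively, let $R'$ index a uniformly chosen member of a list of $k$ quadruples, and let $R$ be a uniform entry of that quadruple. Deciding whether $D=0$ is then positive 2-in-4 satisfiability, which is NP-complete (Schaefer, 1978). In this case $D>0$ implies $D\ge1/(4k)$.

**The construction.** Fix $N_0\in\mathcal S^-$ containing $J$, strictly if possible. If $N_0=J$, take $R'$ constant. Otherwise fix $i_0\in N_0\setminus J$. Define a label $L^\circ$ equal to $R$ in every coordinate outside $N_0$, to $R'$ in coordinate $i_0$, and to 1 elsewhere. Put $X^\circ=L^\circ+U$.

With probability $\lambda$, let $L=L^\circ$. Otherwise choose $N\in\mathcal S^-$ uniformly, and obtain $L$ by setting the coordinates of $L^\circ$ outside $N$ to zero. Let $m=0$. Let $r=1$ on labels with no zero, and $r=0$ on the rest. A CATE in the box is then described by a function $f(X^\circ)\in[-1,1]$. Below, $P^\circ_S$ and the norms refer to the law of $X^\circ$.

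Because the contrast is non-nested, every $S\in\mathcal S^+$ reveals whether zeros were inserted. Hence $v_\tau(S)=\lambda\|P_S^\circ f\|^2$. For $N\in\mathcal S^-$, the event that $L_N$ has no zero is independent of $X^\circ$ and has probability $\pi_N\ge1/|\mathcal S^-|$. Hence $v_\tau(N)=\lambda^2\pi_N^{-1}\|P_N^\circ f\|^2$. With $\lambda_N=\lambda|c_N|/\pi_N$,
$$\Lambda(\tau)/\lambda=\sum_{\mathcal S^+}c_S\|P_S^\circ f\|^2-\sum_{\mathcal S^-}\lambda_N\|P_N^\circ f\|^2.\tag{10}$$
Choose a rational constant $\lambda\in(0,1)$ so small that $2\sum_N\lambda_N\le c_0:=\min_{\mathcal S^+}c_S$.

**Reduction to signs.** Every $S\in\mathcal S^+$ has a coordinate outside $N_0$, so it reveals $R$. Given $R$, the coordinates of $X^\circ$ are independent. The projections $P_S^\circ$, $S\in\mathcal S^+$, therefore commute, and their product maps $f$ to $\bar f=E(f\mid R,U_J)$.

Commuting orthogonal projections satisfy $\mathrm{Id}-\prod P^\circ_S\preceq\sum(\mathrm{Id}-P^\circ_S)$. Put $\chi=\mathrm{sgn}(\bar f)$. Since $|f|\le1$,
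$$E|f-\chi|=1-E|\bar f|\le1-\|\bar f\|^2\le\sum_{\mathcal S^+}(1-\|P_S^\circ f\|^2).$$
Replacing $f$ by $\chi$ raises the first sum in (10) by at least $c_0E|f-\chi|$. It changes the second sum by at most $2\sum_N\lambda_NE|f-\chi|$. We may therefore assume $f=\chi(R,U_J)\in\{-1,1\}$.

For such $f$, the squared norms in (10) equal one for all $S\in\mathcal S^+$, and for all $N\supseteq J$ with $N\not\subseteq N_0$. Let $a$ be the total contribution of these terms. The squared norm for $N_0$ is at least $D$, so
$$B/\lambda\le a-\lambda_{N_0}D.$$
If $D=0$, take a minimizing $\varepsilon$ and let $f=\varepsilon(R)\prod_{i\in J}\mathrm{sgn}(U_i-\tfrac12)$. Every term with $N\subseteq N_0$ or $N\not\supseteq J$ then vanishes, so $B/\lambda=a$.

Computing $B$ thus decides whether $D=0$. When $N_0\ne J$, the gap $D\ge1/(4k)$ gives the claim about approximation.

**Discrete tables.** Let $r=1$. With probability one half, take $(X_1,X_2)=(R,R')$ and $m=0$. Otherwise take $X_1=0$, and let $X_2$ be uniform on two new labels, with $m=2$ and $m=-2$ respectively.

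The contrast $v_\tau(\{1\})-v_\tau(\{2\})$ is the average of its values on the two blocks. On the first block its maximum is at most 1, with equality exactly when $D=0$. On the second it is minus the variance of $\tau$, with maximum $-1$. The overall maximum is therefore nonnegative exactly when $D=0$. ∎

## Appendix C. Estimator asymptotics

### C.1 Proof of Theorem 4

For $r\ge0$, let
$$f(a,r)=(|a|-r)_+^2=(a-r)_+^2+(-a-r)_+^2.$$
The function $t_+^2$ is convex with a 2-Lipschitz derivative. Hence $f(a,r)$ exceeds its tangent plane at $(\hat a,\hat r)$ by an amount between $0$ and $2(a-\hat a)^2+2(r-\hat r)^2$. At $\hat a=\hat m-\hat g$, that plane is $2\hat da-2|\hat d|r-\hat d^2$.

Optimality of $g$ gives $E(d\mid X_{-s})=0$. Since $\partial f/\partial a$ is 2-Lipschitz in $a$,
$$0\le Ef(m-\hat g,r)-\underline\Theta_s\le\|\hat g-g\|^2.$$
Taking $a=m-\hat g$ shows that the conditional bias of the estimator is at most
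$$2\|\hat m-m\|^2+2\|\hat r-r\|^2+\|\hat g-g\|^2+O(\beta)=o_P(n^{-1/2})$$
in absolute value.

Soft thresholding is Lipschitz and all functions are bounded, so the estimated summand converges in $L_2$ to its population version. By sample splitting and Chebyshev's inequality, the empirical process term is $o_P(n^{-1/2})$. ∎

### C.2 Proof of Theorem 5

Constants $C$ may change from line to line.

**The remainder at $\hat\sigma$.** For bounded $f$,
$$\hat P_Sf-P_Sf=\frac{P_S\{(\rho-1)(f-P_Sf)\}}{P_S\rho}.$$
Hence $g_{S,T}=P_S(m+r\hat\sigma_{S,T})$ satisfies $\|\hat g_{S,T}-g_{S,T}\|\le C\delta$. By iterated expectation and (9),
$$E\hat\psi=F_\eta(\hat\sigma)-\sum_Sc_SE_T\|\hat g_{S,T}-g_{S,T}\|^2+O(\beta)=F_\eta(\hat\sigma)+O(\delta^2+\beta).\tag{11}$$

**The loss from optimizing the fitted program.** Let primes denote evaluation at $X^S$. The term of $F$ indexed by $S$ is $c_S$ times
$$E\{mm'+rm'\sigma+mr'\sigma'+rr'\zeta(\sigma,\sigma')\},$$
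where $\zeta$ is either $\sigma\sigma'$ or $1-|\sigma-\sigma'|$. In both cases $\zeta$ is 1-Lipschitz in each argument.

The corresponding term of $\hat F$ has $\hat m,\hat r$ in place of $m,r$, and an extra weight $\rho\rho'/P_S\rho$. Each of the four coefficient functions thus changes by at most $C\delta$ in $L_2$. The regularization term changes only through the weight $\rho$. By the Cauchy–Schwarz inequality,
$$|(F_\eta-\hat F_\eta)(\sigma)-(F_\eta-\hat F_\eta)(\hat\sigma)|\le C\delta\|\sigma-\hat\sigma\|.$$
Since $\hat F$ is concave and $\rho\ge1/K$, optimality of $\hat\sigma$ gives
$$\hat F_\eta(\sigma)-\hat F_\eta(\hat\sigma)\le-(\eta/K)\|\sigma-\hat\sigma\|^2.$$
Combining these bounds and maximizing over $\|\sigma-\hat\sigma\|$ yields $0\le B_\eta-F_\eta(\hat\sigma)\le C\delta^2/\eta$. With (11), this proves (7).

**Coverage.** Given the training sample, the variables $\hat\psi(Z_i)$ are i.i.d. and bounded by a fixed constant. Consider any sequence of such conditional laws with bias $o(n^{-1/2})$, and pass to a subsequence on which the standard deviation converges.

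If the limit is positive, Lindeberg's theorem and consistency of $\hat s$ give limiting coverage of $B_\eta$ at least $1-\alpha$. If the limit is zero, the floor $s_0$ gives coverage tending to one. Coverage is therefore uniform over such conditional laws, and holds after averaging over the training sample. Both claims follow from $B\le\bar B\le B_\eta\le\bar B+\eta$ and $\hat B=B_\eta+O_P(n^{-1/2})$. ∎

### C.3 Proof of Theorem 6

Put $c_+=\sum_{\mathcal S^+}c_S$. Under $Q_0$ we have $B\le\gamma^2c_+$.

Divide $[0,1]^J$ into cubes $Q$ of side $1/k$. For signs $\varepsilon_Q$, define
$$m_\varepsilon(x)=\delta_0\,\varepsilon_{Q(x)}\prod_{i\in J}\mathrm{sgn}\{\sin(2\pi kx_i)\}.$$
This function depends only on $x_J$. Every $N\in\mathcal S^-$ omits a coordinate of $J$, so $P_Nm_\varepsilon=0$. The CATE $(1+\gamma/\delta_0)m_\varepsilon$ lies in the box. Hence $B\ge(\gamma+\delta_0)^2c_+$ under every $Q_{m_\varepsilon}$.

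Now draw the signs independently and uniformly. Given covariates that lie in distinct cubes, the sample has the same law as under $Q_0$. The total variation distance between the mixture and $Q_0^n$ is therefore at most $n^2/k$. Coverage under each $Q_{m_\varepsilon}$ gives
$$Q_0\{B^+\ge(\gamma+\delta_0)^2c_+\}\ge1-\alpha-n^2/k.$$
Letting $k\to\infty$ completes the proof. ∎

## References

Aumann, R., Katznelson, Y., Radner, R., Rosenthal, R. and Weiss, B. (1983). Approximate purification of mixed strategies. *Mathematics of Operations Research*.

Bach, F. (2019). Submodular functions: from discrete to continuous domains. *Mathematical Programming*.

Balakrishnan, S., Kennedy, E. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv preprint.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2022). Long story short: omitted variable bias in causal machine learning. NBER working paper.

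Donnelly, J. et al. (2025). Doctor Rashomon and the UNIVERSE of madness: variable importance with unobserved confounding and the Rashomon effect. arXiv:2510.12734.

Dorn, J., Guo, K. and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. *Journal of the American Statistical Association*.

Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. *Annals of Mathematical Statistics*.

Ferson, S., Ginzburg, L., Kreinovich, V., Longpré, L. and Aviles, M. (2002). Computing variance for interval data is NP-hard. *ACM SIGACT News*.

Fisher, A., Rudin, C. and Dominici, F. (2019). All models are wrong, but many are useful. *Journal of Machine Learning Research*.

Hines, O., Diaz-Ordaz, K. and Vansteelandt, S. (2022). Variable importance measures for heterogeneous treatment effects. arXiv:2204.06030.

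Kallus, N., Mao, X. and Zhou, A. (2019). Interval estimation of individual-level causal effects under unobserved confounding. *AISTATS*.

Karp, R. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*.

Kozlov, M., Tarasov, S. and Khachiyan, L. (1980). The polynomial solvability of convex quadratic programming. *USSR Computational Mathematics and Mathematical Physics*.

Laberge, G. et al. (2023). Partial order in chaos: consensus on feature attributions in the Rashomon set. *Journal of Machine Learning Research*.

Levis, A., Bonvini, M., Zeng, Z., Keele, L. and Kennedy, E. (2025). Covariate-assisted bounds on causal effects with instrumental variables. *Journal of the Royal Statistical Society, Series B*.

Levy, J., van der Laan, M., Hubbard, A. and Pirracchio, R. (2021). A fundamental measure of treatment effect heterogeneity. *Journal of Causal Inference*.

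Lovász, L. (1983). Submodular functions and convexity. In *Mathematical Programming: The State of the Art*.

Manski, C. (1990). Nonparametric bounds on treatment effects. *American Economic Review*.

Mathur, M., Smith, L., Yoshida, K., Ding, P. and VanderWeele, T. (2022). E-values for effect heterogeneity and approximations for causal interaction. *International Journal of Epidemiology*.

Robins, J., Rotnitzky, A. and Scharfstein, D. (2000). Sensitivity analysis for selection bias and unmeasured confounding in missing data and causal inference models. In *Statistical Models in Epidemiology, the Environment, and Clinical Trials*.

Rockafellar, R. T. and Uryasev, S. (2002). Conditional value-at-risk for general loss distributions. *Journal of Banking and Finance*.

Schaefer, T. (1978). The complexity of satisfiability problems. *STOC*.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics*.

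Stoye, J. (2010). Partial identification of spread parameters. *Quantitative Economics*.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *Journal of the American Statistical Association*.

Williamson, B., Gilbert, P., Simon, N. and Carone, M. (2023). A general framework for inference on algorithm-agnostic variable importance. *Journal of the American Statistical Association*.

Yadlowsky, S., Namkoong, H., Basu, S., Duchi, J. and Tian, L. (2022). Bounds on the conditional and average treatment effect with unobserved confounding factors. *Annals of Statistics*.
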